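\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sym}{Sym}
\def\cE{\mathcal{E}}
\def\cA{\mathcal{A}}

\begin{document}

\title[The isomorphism problem for simple groups acting on trees]{The isomorphism problem for $k$-closures and simple groups of automorphisms of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that decides whether the $k$-closures of two groups acting cocompactly on locally finite trees are isomorphic as topological groups, answering a question of Banks, Elder and Willis. It applies to every compactly generated simple group that their construction produces. We also show that, without the $k$-closure condition, the compactly generated simple groups acting on a regular tree cannot be classified by real-valued invariants: for each degree $d\geq3$, every countable Borel equivalence relation reduces to their isomorphism relation.
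\end{abstract}

\maketitle

\section{Introduction}

Compactly generated simple groups are among the basic pieces into which locally compact groups decompose \cite{CM}, and trees have been a principal source of them since the work of Tits \cite{Tits} and of Burger and Mozes \cite{BM}. Banks, Elder and Willis \cite{BEW} attached to any group $G$ of automorphisms of a locally finite tree its \emph{$k$-closure} $G^{(k)}$, whose elements are the automorphisms that match an element of $G$ on every ball of radius $k$. Outside some degenerate cases $G^{(k)}$ has an open simple subgroup $(G^{(k)})^{+_k}$.

Their paper raises two problems of classification. It begins by asking whether compactly generated simple groups can be classified even in flat-rank~$1$, where the groups acting on trees belong. It ends by asking for a method of deciding when two $k$-closures are isomorphic. Progress since then includes:
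\begin{itemize}
\item Radu's classification of boundary $2$-transitive groups with alternating or symmetric local actions of degree at least $6$ \cite{Radu}, and Tornier's proof that distinct $k$-closures of a group give non-isomorphic simple groups under a local transitivity hypothesis \cite{Tornier};
\item the theorem of Caprace and Radu that isomorphism of boundary $2$-transitive simple groups on a fixed tree is smooth, that is, has a complete Borel real-valued invariant \cite{CR};
\item the classification by Reid and Smith of $1$-closed groups up to equivalence of their \emph{actions} \cite{RS}; and
\item the construction of uncountably many compactly generated simple groups up to isomorphism \cite{Smith} and up to local isomorphism \cite{Ten}, by means of trees of infinite valency.
\end{itemize}
The first two items concern situations in which the group determines the tree. In general a group acts on infinitely many trees. These are related by elementary moves \cite{Forester}, so a search will find an isomorphism if there is one. The difficulty is to know when the search can stop.

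In this article we address both problems. A cocompact $k$-closure is described by a finite object, its \emph{code}. Theorem~\ref{thm:algorithm} states that \emph{there is an algorithm which, given two codes, decides whether the corresponding groups are isomorphic}. The two trees and the two values of $k$ may differ, and neither transitivity nor unimodularity is assumed. Theorem~\ref{thm:wild} states that, for every $d\geq3$, \emph{every countable Borel equivalence relation is Borel reducible to isomorphism of closed, cocompact, abstractly simple subgroups of the automorphism group of the $d$-regular tree}. So even on the ternary tree the classification of simple groups is not smooth, and is at least as hard as the classification of all finitely generated groups.

The algorithm comes from a function that does not depend on the tree. A partition of the boundary into two clopen sets determines a compact open subgroup, consisting of the elements that act independently on the two parts. We show that minus the logarithm of its Haar measure is submodular. After a small perturbation, the partitions that minimise this function are the edges of a new tree. Varying the perturbation leads from any tree for the group to any other through trees whose codes have bounded size. This takes the place of peak reduction in the algorithms of Whitehead \cite{Whitehead} and of Krsti\'c \cite{Krstic}, who solved the isomorphism problem for virtually free groups.

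Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:codes} introduces codes. The submodular functions are defined in Section~\ref{sec:capacity} and used to build trees in Section~\ref{sec:thin}. In Section~\ref{sec:orbits} we bound the number of orbits on these trees, and in Section~\ref{sec:algorithm} we give the algorithm. Section~\ref{sec:wild}, which depends only on Section~\ref{sec:prelim}, contains the proof of Theorem~\ref{thm:wild}.

Thin cuts and their structure trees are due to Dicks and Dunwoody \cite{DD}, and the use of crossing numbers to make cuts nested is taken from Dunwoody and Kr\"on \cite{DK}. Caprace, Marquis and Reid \cite{CMR} have built trees from commuting compact subgroups for a different purpose. The groups in Section~\ref{sec:wild} are instances of the constructions in \cite{Smith,RS}.

\section{Preliminaries}\label{sec:prelim}

An \emph{action} is a pair $(G,T)$ in which $T$ is a locally finite tree with all degrees at least $3$ and $G$ is a closed subgroup of $\Aut(T)$ with finitely many orbits of edges. (A cocompact tree without leaves, other than a line, is brought to this form by suppressing vertices of degree $2$.) Two actions are \emph{equivalent} if an isomorphism of the trees conjugates one group to the other.

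Edges are directed, $e$ running from $o(e)$ to $t(e)$, and $n(T)$ denotes the number of $G$-orbits of edges. Inversions are allowed. A \emph{point} is a vertex or the midpoint of an edge, so every compact subgroup fixes a point. Stabilisers are indicated by subscripts, $B(v,k)$ is the ball of radius $k$ about $v$, and logarithms are to base $2$.

\subsection{Cuts}
Let $X=\partial T$, a Cantor set on which $G$ acts faithfully. A \emph{cut} is a clopen set $\alpha\subset X$ other than $\emptyset$ and $X$, and $\alpha^c$ is its complement. It \emph{separates} two ends if it contains exactly one of them. The \emph{edge cut} $\alpha_e$ is the set of ends of the semi-tree $T_e$ on the $t(e)$ side of $e$. The \emph{corners} of two cuts $\alpha,\beta$ are the four intersections of $\alpha$ or $\alpha^c$ with $\beta$ or $\beta^c$. The corners $\alpha\cap\beta$ and $\alpha^c\cap\beta^c$ are \emph{opposite}, as are the other two. The cuts \emph{cross} if no corner is empty, and a set of cuts is \emph{nested} if no two of its members cross.

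A finite subtree $F$ \emph{carries} $\alpha$ if $\alpha$ is a union of sets $\alpha_e$ with $o(e)\in F$ and $t(e)\notin F$. Every cut has a carrier, and the line between two ends separated by $\alpha$ meets every carrier of $\alpha$.

\begin{lemma}\label{lem:carrier}
\begin{enumerate}
\item Cuts with disjoint carriers do not cross.
\item Two carriers of a cut $\alpha$ are at distance at most $1$, and $G_\alpha$ is compact and open.
\item A cut that crosses at most $m$ edge cuts has a carrier with at most $m$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take an edge between the carriers. One cut is constant on one side of it and the other is constant on the other side, so a corner is empty.

(2) Otherwise $\alpha$ is constant on two overlapping edge cuts that cover $X$. It follows that $G_\alpha$ has bounded orbits in $T$, and it contains the fixator of a finite set.

(3) If $e$ is an edge of a carrier and $\alpha_e$ does not cross $\alpha$, then $\alpha$ is constant on one side of $e$. We may then delete $e$ and the part of the carrier on that side.
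\end{proof}

\begin{definition}
A \emph{model} of $(G,T)$ is an action $(G,S)$ of the same topological group, together with an equivariant homeomorphism $\partial S\to X$. Two models are \emph{compatible} if no edge cut of one crosses an edge cut of the other.
\end{definition}

If $(G',T')$ is an action, any isomorphism $G\cong G'$ makes $T'$ a model of $(G,T)$. Indeed, the orbit maps from $G$ to both trees are quasi-isometries, and they identify the boundaries equivariantly.

\begin{lemma}\label{lem:model}
Let $\cE$ be a nested set of cuts that is closed under complements, is a finite union of $G$-orbits, and separates every pair of distinct ends. Then $\cE$ is the set of edge cuts of a model.
\end{lemma}
\begin{proof}
Members of $\cE$ have carriers of bounded diameter. Given $\alpha\subset\beta$, choose distinct $\xi_1,\xi_2\in\alpha$ and distinct $\eta_1,\eta_2\in\beta^c$. A carrier of any cut between $\alpha$ and $\beta$ meets both lines $(\xi_i,\eta_i)$, so only finitely many such cuts lie in $\cE$. By \cite[Theorem II.1.5]{DD}, a nested set with this property is the edge set of a tree $S$, with reversal given by complementation and with $\alpha\supseteq\beta$ exactly when a directed path without backtracking starts with $\alpha$ and ends with $\beta$.

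We claim that every $\xi\in X$ has arbitrarily small neighbourhoods in $\cE$. By compactness $\cE$ generates the Boolean algebra of clopen sets. So there is $\rho$ such that each $\alpha_e$ is a Boolean combination of members of $\cE$ carried within distance $\rho$ of $e$. Let $\xi\in\alpha_f\subset\alpha_e$, with $e$ and $f$ more than $\rho$ apart. The cuts expressing $\alpha_f$ are constant on $\alpha_e^c$, so after taking complements they lie in $\alpha_e$. One of them separates $\xi$ from a point of $\alpha_e^c$, and therefore contains $\xi$.

The cuts leaving a vertex $x$ of $S$ are disjoint. Every sufficiently small member of $\cE$ points away from $x$, so by the claim they cover $X$. Hence there are finitely many of them, and at least three. Each $\xi$ now determines a ray from $x$, and this gives an equivariant homeomorphism $X\to\partial S$. The action on $S$ is faithful, and by Lemma~\ref{lem:carrier}(2) it embeds $G$ as a closed subgroup of $\Aut(S)$.
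\end{proof}

\subsection{Independence}
For a cut $\alpha$, let $R_\alpha$ be the subgroup of $G$ fixing $\alpha^c$ pointwise, and put
\[D_\alpha=R_\alpha R_{\alpha^c}.\]
The two factors are compact and commute, so $D_\alpha$ is a compact normal subgroup of $G_\alpha$. It depends only on the action of $G$ on $X$. For an edge cut, the two factors are the fixators of the two semi-trees.

An action is \emph{$k$-closed} if $G=G^{(k)}$, where $k\geq1$. In our notation, \cite[Proposition 5.2 and Theorem 5.4]{BEW} give the following.

\begin{proposition}\label{prop:BEW}
An action is $k$-closed if and only if, for every edge $e=(v,w)$, the fixator of $B(v,k)\cap B(w,k)$ is contained in $D_{\alpha_e}$.
\end{proposition}

The simple groups $(G^{(k)})^{+_k}$ are themselves $k$-closed and preserve no proper subtree \cite[Lemmas 2.6 and 8.1]{BEW}. Those that are compactly generated are therefore cocompact, and give $k$-closed actions in our sense.

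We also use the simplicity theorem of Tits, which holds for trees of any valency. A group has \emph{Property $P$} if the fixator of every path is the full direct product of the groups it induces on the fibres of the projection to that path.

\begin{theorem}[{\cite[Th\'eor\`eme 4.5]{Tits}}]\label{thm:Tits}
If a group of automorphisms of a tree has Property $P$ and preserves no proper non-empty subtree and no end, then the subgroup generated by its edge fixators is simple or trivial.
\end{theorem}

\section{Codes}\label{sec:codes}

In this section we describe a $k$-closed action by finite data, and show that two integers control the size of the data.

\begin{definition}
Let $(G,T)$ be $k$-closed, choose representatives $o_1,\dots,o_m$ of the orbits of vertices, and put $B_i=B(o_i,k)$. A \emph{chart} at $v$ is a map $g|_{B(v,k)}\colon B(v,k)\to B_i$, where $g\in G$ and $g.v=o_i$. A \emph{transition} is a partial map $\psi\phi^{-1}$, where $\phi$ and $\psi$ are charts at equal or adjacent vertices. The \emph{$k$-code} consists of disjoint copies of the rooted trees $B_i$ and the set of all transitions.
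\end{definition}

Up to isomorphism the code does not depend on the $o_i$. A group and its $k$-closure have the same charts, so the code of $H^{(k)}$ can be read directly from $H$. Call an action \emph{effective} if we have a computable copy of $T$, with computable lists of neighbours, and a procedure deciding whether an isomorphism between finite subtrees extends to an element of $G$.

\begin{lemma}\label{lem:code}
Two $k$-closed actions are equivalent if and only if their $k$-codes are isomorphic. From a code one can compute an effective copy of the action. From an effective $k$-closed action and the number $k$ one can compute the $k$-code.
\end{lemma}
\begin{proof}
The group is transitive on the charts with values in $B_i$. So if $\phi$ is such a chart at $v$ and $\tau$ is a transition from $B_i$, then $\tau\phi$ is the restriction of a chart at $v$ or at a neighbour of $v$.

Let $(G,T)$ and $(G',T')$ have the same code. Suppose a map $h$ into $T'$ is defined on the $k$-neighbourhood of a finite subtree $F$, and that on each $B(v,k)$ with $v\in F$ it has the form $\phi'^{-1}\phi$ for charts $\phi,\phi'$. Let $w\notin F$ be adjacent to $v\in F$, and let $\psi$ be a chart at $w$. Then $\psi\phi^{-1}\phi'$ extends to a chart $\psi'$. The ball $B(w,k)$ meets the domain of $h$ only inside $B(v,k)$, so we may extend $h$ by $\psi'^{-1}\psi$. Continuing in this way gives an isomorphism $T\to T'$ that matches charts with charts. It conjugates $G^{(k)}$ to $G'^{(k)}$. The converse is clear.

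In the same way we obtain a computable copy of $T$ and its charts, by starting from $B_1$ and gluing on a ball along a transition at each new vertex. The case $T'=T$ shows that a map on $F$ extends to an element of $G$ exactly when it extends to the $k$-neighbourhood of $F$ in the above form. This is a finite test.

Finally, in an effective action we find orbit representatives by enlarging a ball until every vertex adjacent to it lies in the orbit of a vertex inside it. The transitions can then be listed.
\end{proof}

For a model $S$, define
\[M(S)=\max\{[G_x:D_{\alpha_e}] \mid e\text{ an edge of }S,\ x\text{ an endpoint or the midpoint of }e\}.\]

\begin{proposition}\label{prop:finite}
Let $(G,T)$ be $k$-closed.
\begin{enumerate}
\item If $\alpha$ is carried by a vertex $v$, then $\Fix_G(B(v,k))\leq D_\alpha$. For every partition of $X$ into cuts $\gamma_i$, the group $\prod R_{\gamma_i}$ is open.
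\item Every model $S$ has degrees at most $n(S)M(S)<\infty$, and is $l$-closed for every $l\geq n(S)\log M(S)+1$.
\end{enumerate}
In particular, the number of equivalence classes of $k$-closed actions, for all $k$ together, with $n(T)\leq n$ and $M(T)\leq M$ is bounded by a computable function of $n$ and $M$.
\end{proposition}
\begin{proof}
(1) For any partition of $X$ into cuts $\beta_j$ we have $\bigcap D_{\beta_j}=\prod R_{\beta_j}$. Apply Proposition~\ref{prop:BEW} to the edge cuts leaving $v$, and to a partition into edge cuts that refines the $\gamma_i$.

(2) By (1), $M(S)$ is finite. The edges leaving a vertex form at most $n(S)$ orbits under its stabiliser, each of size at most $M(S)$.

Let $A_r(e)$ be the subgroup of $G_e$ fixing the vertices of $S_e$ within distance $r$ of $t(e)$, and put $N_r(e)=A_r(e)D_{\alpha_e}$. These groups decrease with $r$, and by compactness their intersection is $D_{\alpha_e}$. For some $r\leq n(S)\log M(S)$ we have $N_r(e)=N_{r+1}(e)$ for every $e$. We show that the same then holds for $r+1$.

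Let $g\in A_{r+1}(e)$, and let $f$ range over the edges of $S_e$ leaving $t(e)$. Then
\[g\in A_r(f)\leq N_{r+1}(f)=A_{r+1}(f)R_{\alpha_f},\]
so $gh_f\in A_{r+1}(f)$ for some $h_f\in R_{\alpha_f}$. Each $h_f$ fixes everything outside $S_f$. Hence $g\prod h_f\in A_{r+2}(e)$ and $\prod h_f\in R_{\alpha_e}$, so $g\in N_{r+2}(e)$.

The sequence is thus constant from $r$ onwards, and $A_r(e)\leq D_{\alpha_e}$. Proposition~\ref{prop:BEW} now gives (2). The last assertion follows from (2) and Lemma~\ref{lem:code}.
\end{proof}

\section{The capacity of a cut}\label{sec:capacity}

From here to the end of Section~\ref{sec:orbits}, $(G,T)$ is a $k$-closed action, $n=n(T)$, $M=M(T)$, and $\mu$ is a left Haar measure on $G$. We call $\mu(G_v)$ the \emph{volume} of the point $v$.

\begin{definition}
The \emph{capacity} of a cut is $c(\alpha)=-\log\mu(D_\alpha)$.
\end{definition}

We have $c(\alpha^c)=c(\alpha)$ and $c(g\alpha)=c(\alpha)+\chi(g)$, where $\chi\colon G\to\mathbb R$ is, up to sign, the logarithm of the modular function. Thus $G$ preserves differences of capacities and ratios of volumes, and compact subgroups preserve capacities and volumes.

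A function $f$ on cuts is \emph{submodular} if
\[f(\gamma)+f(\gamma')\leq f(\alpha)+f(\beta)\]
whenever $\gamma,\gamma'$ are opposite corners of crossing cuts $\alpha,\beta$. It is \emph{strictly submodular} if this inequality is always strict.

\begin{proposition}\label{prop:submodular}
Capacity is submodular.
\end{proposition}
\begin{proof}
Write the corners as $\gamma_1=\alpha\cap\beta$, $\gamma_2=\alpha\cap\beta^c$, $\gamma_3=\alpha^c\cap\beta$ and $\gamma_4=\alpha^c\cap\beta^c$. By symmetry it is enough to treat $\gamma_1$ and $\gamma_4$. The group $P=\prod R_{\gamma_i}$ is open, and we may scale $\mu$ so that $\mu(P)=1$. Put
\[A=R_\alpha R_{\gamma_3}R_{\gamma_4},\quad A'=R_{\alpha^c}R_{\gamma_1}R_{\gamma_2},\quad
B=R_\beta R_{\gamma_2}R_{\gamma_4},\quad B'=R_{\beta^c}R_{\gamma_1}R_{\gamma_3}.\]
These are direct products containing $P$. Counting cosets of $P$ gives $\mu(D_\alpha)=\mu(A)\mu(A')$ and $\mu(D_\beta)=\mu(B)\mu(B')$.

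An element of $A\cap B$ agrees on $\gamma_i$ with an element of $R_{\gamma_i}$ for $i=2,3,4$. Dividing by these three elements leaves an element of $R_{\gamma_1}$. So $A\cap B=P$, and $\mu(AB)=\mu(A)\mu(B)$. Since $AB\subseteq D_{\gamma_4}$, we obtain $\mu(D_{\gamma_4})\geq\mu(A)\mu(B)$. Similarly $\mu(D_{\gamma_1})\geq\mu(A')\mu(B')$. Multiply the two inequalities.
\end{proof}

\begin{lemma}\label{lem:line}
If $\alpha$ separates $\xi$ and $\eta$, then $D_\alpha$ fixes a point on the line $(\xi,\eta)$. Consequently $c(\alpha_e)\leq c(\alpha)+\log M$ for some edge $e$ of this line.
\end{lemma}
\begin{proof}
Say $\xi\in\alpha$. Let $u$ be a point fixed by $D_\alpha$, and let $v$ be its projection to the line. The group $R_\alpha$ fixes $u$ and $\eta$, and $v$ lies on the ray between them, so $R_\alpha$ fixes $v$. The same holds for $R_{\alpha^c}$, using $\xi$. If $e$ is an edge of the line containing $v$, then $\mu(D_\alpha)\leq\mu(G_v)\leq M\mu(D_{\alpha_e})$.
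\end{proof}

To break ties between capacities we use crossing numbers. If $\cA$ is a finite union of orbits of cuts, let $\nu_\cA(\alpha)$ be the number of members of $\cA$ that cross $\alpha$. It is finite by Lemma~\ref{lem:carrier}(1). We write $\nu_T$ when $\cA$ is the set of edge cuts of $T$.

\begin{definition}
A \emph{perturbation} is a non-negative, $G$-invariant, strictly submodular function $\nu$ on cuts, with $\nu(\alpha^c)=\nu(\alpha)$, such that each set $\{\nu\leq r\}$ is a finite union of orbits.
\end{definition}

\begin{lemma}\label{lem:perturb}
Each $\nu_\cA$ is submodular, and perturbations exist.
\end{lemma}
\begin{proof}
Let $\gamma,\gamma'$ be opposite corners of crossing cuts $\alpha,\beta$, and let $\sigma\in\cA$. If $\sigma$ does not cross $\alpha$, then $\sigma$ or $\sigma^c$ lies in $\alpha$ or $\alpha^c$. It is then disjoint from one of $\gamma,\gamma'$, so $\sigma$ crosses at most one of them. The same holds with $\beta$ in place of $\alpha$. If $\sigma$ crosses neither $\alpha$ nor $\beta$, then the same one of $\sigma,\sigma^c$ occurs in both containments, since no corner is empty. That set lies in a corner, and $\sigma$ crosses no corner. This proves submodularity. The inequality is strict if $\alpha\in\cA$, because $\alpha$ crosses $\beta$ and no corner.

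List the countably many orbits of cuts as $\cA_1,\cA_2,\dots$, and choose $\epsilon_j>0$ such that $\epsilon_j\nu_{\cA_j}\leq2^{-j}$ on $\cA_1\cup\dots\cup\cA_j$. Then $\nu=\sum\epsilon_j\nu_{\cA_j}$ is finite and strictly submodular. It dominates a positive multiple of $\nu_T$, so the finiteness condition follows from Lemma~\ref{lem:carrier}(3).
\end{proof}

\section{Trees of thin cuts}\label{sec:thin}

Fix a perturbation $\nu$ that is at most $1$ on the edge cuts of $T$. Define the \emph{weight} of a cut by $w=c+\nu$. This function is strictly submodular.

\begin{definition}
For distinct ends $\xi,\eta$, let $\kappa(\xi,\eta)$ be the infimum of the weights of the cuts that separate them. A cut $\alpha$ is \emph{thin} if it separates some pair $\xi,\eta$ with $w(\alpha)=\kappa(\xi,\eta)$. Such a pair is a \emph{witness} for $\alpha$.
\end{definition}

The set $\cE$ of thin cuts is invariant under $G$ and under complementation. When $G$ is not unimodular, $\kappa$ can take the value $-\infty$. By Lemma~\ref{lem:line} and the definition of $M$, it is finite exactly when volumes are bounded above on the line $(\xi,\eta)$ in $T$.

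Suppose that $\alpha$ separates $\xi,\eta$ and that $w(\alpha)\leq\kappa(\xi,\eta)+1$. With $e$ as in Lemma~\ref{lem:line} we have $w(\alpha)\leq w(\alpha_e)+1\leq c(\alpha)+\log M+2$, and so
\begin{equation}\label{eq:nu}
\nu(\alpha)\leq\log M+2.
\end{equation}
In particular $\cE$ is a finite union of orbits.

\begin{lemma}\label{lem:inf}
If $\kappa(\xi,\eta)$ is finite, it is the infimum of the weights of the thin cuts separating $\xi$ and $\eta$.
\end{lemma}
\begin{proof}
Take separating cuts whose weights tend to $\kappa(\xi,\eta)$. By \eqref{eq:nu} we may assume that they have the form $g_i\alpha$, and by compactness that $g_i^{-1}(\xi,\eta)$ converges to a pair $(\xi',\eta')$ separated by $\alpha$. If $\beta$ separates $\xi'$ and $\eta'$, then $g_i\beta$ separates $\xi$ and $\eta$ for large $i$. Hence
\[w(\beta)-w(\alpha)=w(g_i\beta)-w(g_i\alpha)\geq\kappa(\xi,\eta)-w(g_i\alpha)\longrightarrow0.\]
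So $\alpha$ is thin, and so is each $g_i\alpha$.
\end{proof}

\begin{lemma}
Thin cuts do not cross.
\end{lemma}
\begin{proof}
Suppose that thin cuts $\alpha,\beta$ cross, with $w(\alpha)\leq w(\beta)$. The two corners containing the ends of a witness for $\beta$ separate that witness, so each has weight at least $w(\beta)$. If these corners are not opposite, they lie on the same side of $\alpha$. In that case one of them is opposite to a corner containing an end of a witness for $\alpha$, and that corner has weight at least $w(\alpha)$. Either way, two opposite corners have total weight at least $w(\alpha)+w(\beta)$. This contradicts strict submodularity.
\end{proof}

\begin{lemma}
Any two distinct ends are separated by a thin cut.
\end{lemma}
\begin{proof}
Call a line of $T$ \emph{bad} if no thin cut separates its ends. Translates and limits of bad lines are bad. By Lemma~\ref{lem:inf}, volumes are unbounded on every bad line.

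Suppose a bad line exists. It contains vertices $v_0,v_1,\dots$ with $d(v_0,v_i)\to\infty$ such that $v_i$ has the largest volume among the vertices of $[v_0,v_i]$. Pass to a subsequence, translate the $v_i$ to a single vertex, and take a limit. This gives a bad line $(\xi,\eta)$ on which volumes are bounded above in the direction of $\xi$. Let $\beta\ni\xi$ be the cut of an edge of this line.

Suppose that some $h\in R_\beta$ moves $\xi$. Since $h$ fixes $\eta$, the line $(h\xi,\eta)$ is bad, and therefore so is $(\xi,h\xi)$. As $h$ preserves volumes, they are bounded on $(\xi,h\xi)$, a contradiction.

So $D_\beta$ fixes a ray to $\xi$, and volumes on this ray are also bounded away from $0$. Translating distant vertices of the ray to a single vertex and taking a limit, we obtain a bad line on which ratios of volumes are bounded. This is again a contradiction.
\end{proof}

By Lemma~\ref{lem:model}, $\cE$ is the set of edge cuts of a model $S=S_\nu$. The essential feature of the next two propositions is that their bounds do not depend on $\nu$.

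\begin{proposition}\label{prop:index}
Let $\alpha\in\cE$ and let $x$ be a point on the corresponding edge of $S$. There is a point $v$ of $T$ with $D_\alpha\leq G_x\leq G_v$ and $[G_v:D_\alpha]\leq2M$. In particular $M(S)\leq2M$.
\end{proposition}
\begin{proof}
Let $\xi,\eta$ be a witness for $\alpha$, and put $Z=G_x\xi\cup G_x\eta$. The line $(\xi,\eta)$ in $S$ passes through $x$, and all its edges have weight at least $w(\alpha)$. The same is true of its translates by the compact group $G_x$. These translates cover the line in $S$ between any two distinct ends $\zeta,\zeta'\in Z$.

In $T$, volumes are bounded on $(\xi,\eta)$, hence on rays to $\zeta$ and $\zeta'$. So $\kappa(\zeta,\zeta')$ is finite, and Lemma~\ref{lem:inf} gives $\kappa(\zeta,\zeta')\geq w(\alpha)$.

The group $G_x$ preserves the convex hull of $Z$ in $T$, and so fixes a point $v$ in it. This point lies on an edge $e$ of some line $(\zeta,\zeta')$ with $\zeta,\zeta'\in Z$. Then $c(\alpha)\leq w(\alpha)\leq w(\alpha_e)\leq c(\alpha_e)+1$, and so
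\[\mu(G_v)\leq M\mu(D_{\alpha_e})\leq2M\mu(D_\alpha).\qedhere\]
\end{proof}

\section{Counting orbits}\label{sec:orbits}

We keep the notation of the previous section. Put $K=2M$, and let $a$ be the least integer with $2^a>K^2$.

\begin{proposition}\label{prop:orbits}
We have $n(S)\leq f(n,M):=14n\bigl(2(2n+2)a^2+1\bigr)$.
\end{proposition}
\begin{proof}
We first reduce the problem to bounding the length of certain paths. Let $Q$ be the quotient by $G$ of the barycentric subdivision of $S$. It has $n(S)$ edges. Its first Betti number is the rank of the free group obtained from $G$ by killing all compact subgroups. This rank can also be computed from $T$, so it is at most $n$.

Call a point $x$ of $S$ a \emph{summit} if $G_x$ is a maximal compact subgroup whose fixed set is bounded and has centre $x$. Summits in different orbits have non-conjugate stabilisers, and each of these is a point stabiliser in $T$. As $T$ has at most $2n$ orbits of points, there are at most $2n$ orbits of summits. Any point whose stabiliser fixes no other point is a summit, and this accounts for all leaves of $Q$. It follows that $Q$ has at most $4n$ vertices of degree at least $3$. Mark these vertices and the images of summits; if there are none, mark any one vertex. The marks divide $Q$ into at most $7n$ arcs.

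At a vertex $x$ of $S$ with unmarked image, $G_x$ fixes exactly one edge, which we call \emph{up}. It permutes the others, of which there are at least two, transitively; these lead to the \emph{children} of $x$. If an edge is up at both its ends and is not inverted, then its midpoint is a summit. So, when an arc is lifted to $S$, the vertices in its interior form at most two \emph{chains}. By a chain we mean a sequence $x_0,\dots,x_m$ of unmarked vertices in distinct orbits such that, for $i\geq1$, the vertex $x_i$ is a child of $x_{i-1}$ and its up edge leads to $x_{i-1}$. It remains to prove that $m<(2n+2)a^2$.

Let $\Sigma$ be the tree of descendants of $x_0$ to depth $m$. Its vertices at level $i$ lie in the orbit of $x_i$. If $y,z\in\Sigma$ and $z$ is a descendant of $y$ at depth $r$, then $G_z\leq G_y$ and
\[2^r\leq[G_y:G_z]\leq K^r.\]
By Proposition~\ref{prop:index}, each $G_{x_i}$ has index at most $K$ in a point stabiliser of $T$. Suppose that $m\geq(2n+2)a^2$. Among the indices $a^2,2a^2,\dots,(2n+1)a^2$ there are then two, $i\neq j$, for which these points of $T$ lie in one orbit. Thus $x=x_i$ and some translate $x'$ of $x_j$ have stabilisers of index at most $K$ in a common group, and so
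\[|G_x.x'|\leq K\quad\text{and}\quad|G_{x'}.x|\leq K.\]

Let $y=x_{i-a}$, and let $\beta$ be the set of ends below $y$. The group $R_{\beta^c}$ fixes $x$, and $[G_y:D_\beta]\leq K$. Therefore $|R_\beta.x|\geq2^a/K>K$, so $R_\beta$ does not fix $x'$. Hence $x'$ lies below $y$. On the other hand,
\[|G_y.x'|\leq[G_y:G_x]\,|G_x.x'|\leq K^{a+1}<2^{a^2}.\]
Since $\Sigma$ extends at least $a^2$ levels below $y$, the depth of $x'$ below $y$ is less than $a^2$. So $x'$ belongs to $\Sigma$, at a level that differs from $i$ by less than $a^2$. That level must be $j$, which contradicts $|i-j|\geq a^2$.
\end{proof}

\section{The isomorphism problem}\label{sec:algorithm}

We can now join any two models by a path of models of bounded size.

\begin{theorem}\label{thm:path}
Let $(G,T)$ be $k$-closed and let $T'$ be a model. Suppose that $n(T),n(T')\leq n$ and $M(T),M(T')\leq M$. Then there are models $T=S_0,S_1,\dots,S_r=T'$, each compatible with the next, such that $M(S_i)\leq2M$ and $n(S_i)\leq f(n,M)$ for all $i$.
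\end{theorem}
\begin{proof}
Take a perturbation $\nu$ and scale it to be at most $1$ on the edge cuts of both $T$ and $T'$. By Proposition~\ref{prop:finite} the two trees play symmetric roles, so it is enough to join $T$ to $S_\nu$.

For $\lambda\geq0$ the function $\nu+\lambda\nu_T$ is a perturbation. It is still at most $1$ on the edge cuts of $T$, because $\nu_T$ vanishes there. Let $\cE_\lambda$ be its set of thin cuts. By Propositions~\ref{prop:index} and~\ref{prop:orbits}, the model with edge cuts $\cE_\lambda$ satisfies the required bounds. For $\lambda=0$ this model is $S_\nu$. For $\lambda>\log M+2$, inequality \eqref{eq:nu} forces the integer-valued function $\nu_T$ to vanish on $\cE_\lambda$, so the model is compatible with $T$.

Suppose that $\lambda_i\to\lambda$ and that $\alpha\in\cE_{\lambda_i}$ for all $i$. A subsequence of the witnesses converges to a pair $\xi,\eta$ separated by $\alpha$. Any cut separating $\xi$ and $\eta$ separates almost all the witnesses in this subsequence. Passing to the limit, its weight at $\lambda$ is at least that of $\alpha$. Hence $\alpha\in\cE_\lambda$.

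By \eqref{eq:nu}, all the $G$-invariant sets $\cE_\lambda$ lie in one finite union of orbits. It follows that $\cE_{\lambda'}\subseteq\cE_\lambda$ for all $\lambda'$ sufficiently close to $\lambda$, and then the two models are compatible. Connectedness of $[0,\infty)$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:neighbours}
A $k$-closed action $(G,T)$ has finitely many models compatible with $T$, and codes for all of them can be computed from its $k$-code.
\end{lemma}
\begin{proof}
Work in an effective copy of the action, and specify cuts by their carriers. We can decide whether some $g\in G$ maps one given finite sequence of cuts to another, since Lemma~\ref{lem:carrier}(2) leaves only finitely many possibilities for the restriction of $g$ to a large ball.

By Lemma~\ref{lem:carrier}(3), the edge cuts of a compatible model are carried by vertices. Such cuts form finitely many orbits, so we can list all unions $\cE$ of these orbits that are closed under complements. We test the other hypotheses of Lemma~\ref{lem:model} as follows.

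Nestedness need only be checked among cuts carried by a common vertex. For separation, call a path $(e,e')$ of length two \emph{free} if no member of $\cE$ carried by $t(e)$ separates $\alpha_e^c$ from $\alpha_{e'}$. The ends of a line fail to be separated exactly when all its subpaths of length two are free. Form the finite directed graph whose vertices are the orbits of edges, with an arrow from $Ge$ to $Ge'$ for each free path. Then $\cE$ separates all pairs of ends if and only if this graph has no directed cycle.

Suppose $\cE$ passes both tests, and let $S$ be its model. The edges following $\alpha$ in $S$ are the maximal members of $\cE$ properly contained in $\alpha$. We can test maximality by listing intermediate cuts as in the proof of Lemma~\ref{lem:model}, and we have found all these edges once they cover $\alpha$. Together with the first paragraph, this makes $(G,S)$ effective.

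If $\alpha\in\cE$ is carried by $v$, then $G_\alpha$ moves $v$ by at most $1$ and $D_\alpha\geq\Fix_G(B(v,k))$. This gives a computable bound on $[G_\alpha:D_\alpha]$. Multiplying by the largest degree of $S$ bounds $M(S)$. Proposition~\ref{prop:finite} then supplies an $l$ for which $(G,S)$ is $l$-closed, and Lemma~\ref{lem:code} supplies the $l$-code.
\end{proof}

\begin{theorem}\label{thm:algorithm}
There is an algorithm which, given the $k$-code of a $k$-closed action $(G,T)$ and the $k'$-code of a $k'$-closed action $(G',T')$, decides whether $G$ and $G'$ are isomorphic as topological groups.
\end{theorem}
\begin{proof}
Compute common upper bounds $n$ for $n(T),n(T')$ and $M$ for $M(T),M(T')$, the latter as in the proof of Lemma~\ref{lem:neighbours}. Let $N$ be the bound given by Proposition~\ref{prop:finite} for the parameters $f(n,M)$ and $2M$. Using Lemma~\ref{lem:neighbours}, compute codes for all actions obtained from $(G,T)$ by passing at most $N$ times to a compatible model. Test each for equivalence with $(G',T')$, by comparing codes of a common radius as in Lemma~\ref{lem:code}.

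If one of these tests succeeds, then $G\cong G'$. Conversely, an isomorphism makes $T'$ a model of $(G,T)$. The path in Theorem~\ref{thm:path} then meets at most $N$ equivalence classes of actions. Equivalent actions have the same compatible models up to equivalence, so repeated classes can be removed from the path. Hence the class of $(G',T')$ is reached in at most $N$ steps.
\end{proof}

\section{Unclassifiable families of simple groups}\label{sec:wild}

Fix $d\geq3$, let $T_d$ be the $d$-regular tree, and let
\[\Phi=\langle s_1,s_2,s_3\mid s_1^2,s_2^2,s_3^2\rangle.\]
We encode the conjugacy class of a subgroup $L\leq\Phi$ in a simple group $G_L\leq\Aut(T_d)$.

Build a tree $Y$ with a $\Phi$-action as follows. Subdivide each edge of the Cayley tree of $\Phi$ at its midpoint. For each $\phi\in\Phi$, insert four more vertices in the half-edge labelled $s_1$ at $\phi$. Join the $j$-th of them to a new vertex $f_{j,\phi}$, called a \emph{fork}, and attach two \emph{twin} leaves to each fork. Finally attach \emph{extra} leaves so that every vertex that is not a leaf has degree $d$. Extend the action of $\Phi$ so that the stabiliser of a vertex fixes the extra leaves attached to it. Each $s_i$ fixes a midpoint, and so fixes an extra leaf.

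Put
\[L_1=\langle s_2s_3\rangle,\quad L_2=\langle(s_1s_3)^2\rangle,\quad L_3=\langle(s_1s_2)^3\rangle,\quad L_4=L.\]
A \emph{class} is a set of forks of the form $\{f_{j,\phi}\mid\phi\in\psi L_j\}$. For any set of classes, there is an automorphism of $Y$ that swaps the twins at the forks in those classes and fixes everything else. These automorphisms form a compact group $E_L$. The group $H_L=E_L\rtimes\Phi$ is closed in $\Aut(Y)$, is cocompact, and is generated by stabilisers of leaves.

Now glue copies of $Y$, called \emph{sheets}, into a tree, identifying each leaf of each sheet with the same leaf of $d-1$ other sheets. The identified leaves are called \emph{junctions}. The resulting tree is $T_d$, and its division into sheets does not depend on $L$.

\begin{definition}
The group $G_L$ consists of the automorphisms of $T_d$ that map each sheet to a sheet by an element of $H_L$, which may depend on the sheet.
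\end{definition}

Any map from one sheet to another given by $h\in H_L$ extends to an element of $G_L$: use $h$ on every sheet, and match the remaining sheets at each junction arbitrarily. It follows that $G_L$ is non-discrete and cocompact. It is closed because $H_L$ is, and so it is compactly generated.

\begin{lemma}\label{lem:simple}
The group $G_L$ is abstractly simple. If $L$ and $L'$ are conjugate, then $G_L\cong G_{L'}$.
\end{lemma}
\begin{proof}
The group $G_L$ acts faithfully on the incidence tree $\mathcal I$ of sheets and junctions. It has Property $P$ there, because it is defined by a separate condition on each sheet. The stabiliser of a junction induces $\Sym(d)$ on the adjacent sheets, so no end or proper subtree of $\mathcal I$ is invariant. By Theorem~\ref{thm:Tits}, the subgroup $G_L^+$ generated by the fixators of edges of $\mathcal I$ is simple. It is transitive on sheets, since $\Sym(d)$ is generated by point stabilisers. It contains the stabiliser of a sheet, since $H_L$ is generated by leaf stabilisers. Hence $G_L^+=G_L$.

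The action of $G_L$ on $\mathcal I$ depends only on $H_L$ as a permutation group of the leaves of $Y$. This action also determines the topology, since it is faithful and its edge fixators are compact and open. Let $L'=\psi^{-1}L\psi$. Consider the $\Phi$-equivariant permutation of the leaves that moves the twins at $f_{4,\phi}$ to those at $f_{4,\phi\psi}$, for every $\phi$, and fixes all other leaves. It conjugates $H_L$ to $H_{L'}$.
\end{proof}

\begin{proposition}\label{prop:recover}
Suppose that $L$ and $L'$ are not finitely generated and that $G_L\cong G_{L'}$. Then $L$ and $L'$ are conjugate in $\Phi$.
\end{proposition}
\begin{proof}
An isomorphism induces an equivariant homeomorphism of $X=\partial T_d$, so we recover $L$ from the action on $X$. Let $W$ be the stabiliser of a sheet, and let $C\leq W$ be the preimage of $E_L$. Then $C$ is compact and open, and $W/C=\Phi$. The ends fixed by $C$ are exactly the ends of the sheet, so $W$ is the normaliser of $C$.

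If the ray to an end passes through infinitely many junctions, the stabiliser of that end is not open, because sheets can be permuted at arbitrarily distant junctions. Every other end belongs to a sheet. The stabiliser of an end of our sheet is the preimage in $W$ of its stabiliser in $\Phi$. The latter is trivial or infinite cyclic, and is trivial for all but countably many ends. So the conjugates of $C$ are exactly the end stabilisers that are compact and open. After composing with an inner automorphism, our isomorphism therefore maps $C$ and $W$ to the corresponding subgroups of $G_{L'}$. It induces an automorphism $\theta$ of $\Phi$.

Let $X_0$ be the set of ends not fixed by $C$. Say that $O\subseteq X_0$ \emph{splits} if every element of $C$ is a product of two elements of $C$, supported in $O$ and in $X_0\setminus O$ respectively. Such a set is $C$-invariant. Partition $X_0$ into \emph{blocks}: for each extra leaf of the sheet take the ends beyond it, and for each class take the ends beyond its twins. Every block splits, by the definition of $G_L$.

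Suppose that $O$ splits and meets a block $U$. Choose $g\in C$ supported in $U$ that swaps the twins, or that cyclically permutes the $d-1$ further sheets at the extra leaf. The factor of $g$ supported in $O$ agrees with $g$ on the non-empty $C$-invariant set $O\cap U$, so it performs the same swap or cycle. It thus moves every point of $U$, and $U\subseteq O$. The blocks are therefore the minimal non-empty sets that split.

Consequently $\theta$ maps the stabilisers in $\Phi$ of the blocks for $L$ to those of the blocks for $L'$. These stabilisers are the conjugates of the $L_j$, together with some finite groups. So $\theta(L)$ is conjugate to $L'$, and $\theta$ permutes the conjugacy classes of $L_1,L_2,L_3$. For $j\leq3$, the group $L_j$ has index $j$ in its centraliser. Hence $\theta$ preserves each of these classes, and also the class of each centraliser $\langle s_is_j\rangle$.

The involutions $\theta(s_i)$ invert three edges of the Cayley tree. Their pairwise products have translation length $2$, so the three edges are pairwise adjacent and share a vertex. Up to an inner automorphism, $\theta$ therefore permutes the $s_i$. The three subgroups $\langle s_is_j\rangle$ have distinct images in the abelianisation, so this permutation is trivial. Thus $\theta$ is inner.
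\end{proof}

Give the set of closed subgroups of $\Aut(T_d)$ the Chabauty topology. Recall that a \emph{countable Borel equivalence relation} is a Borel equivalence relation with countable classes on a standard Borel space.

\begin{theorem}\label{thm:wild}
Let $d\geq3$ and let $E$ be a countable Borel equivalence relation. There is a Borel map $z\mapsto G(z)$, taking values in the closed, cocompact, non-discrete, abstractly simple subgroups of $\Aut(T_d)$, such that $z\mathrel{E}z'$ if and only if $G(z)$ and $G(z')$ are isomorphic as topological groups.
\end{theorem}
\begin{proof}
Andretta, Camerlo and Hjorth \cite{ACH} proved that every countable Borel equivalence relation is Borel reducible to conjugacy of subgroups in any countable group containing a free group of rank $2$. Apply this to $\Phi$ and to the product of $E$ with equality on $\mathbb R$. There are only countably many finitely generated subgroups of $\Phi$, so some copy of $E$ in this product is mapped entirely to subgroups that are not finitely generated. Call the resulting reduction $z\mapsto L(z)$, and put $G(z)=G_{L(z)}$.

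Whether a given isomorphism between two balls extends to an element of $G_L$ depends only on the intersection of $L$ with a finite set. So $L\mapsto G_L$ is continuous. Lemma~\ref{lem:simple} and Proposition~\ref{prop:recover} complete the proof.
\end{proof}

Two questions are left open. The simple subgroup $(G^{(k)})^{+_k}$ of a cocompact $k$-closure need not be compactly generated. In that case Theorem~\ref{thm:algorithm} compares the $k$-closures but not their simple subgroups, and we do not know whether isomorphism of the latter is decidable. We also do not know whether local isomorphism of $k$-closures can be decided from their codes.

\begin{thebibliography}{99}

\bibitem{ACH} A.~Andretta, R.~Camerlo and G.~Hjorth.
Conjugacy equivalence relation on subgroups.
{\em Fund. Math.}, 167:189--212, 2001.

\bibitem{BEW} C.~Banks, M.~Elder and G.~A. Willis.
Simple groups of automorphisms of trees determined by their actions on finite subtrees.
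{\em J. Group Theory}, 18:235--261, 2015. arXiv:1312.2311.

\bibitem{BM} M.~Burger and S.~Mozes.
Groups acting on trees: from local to global structure.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 92:113--150, 2000.

\bibitem{CMR} P.-E. Caprace, T.~Marquis and C.~D. Reid.
Growing trees from compact subgroups.
{\em Groups Geom. Dyn.}, 18, 2024.

\bibitem{CM} P.-E. Caprace and N.~Monod.
Decomposing locally compact groups into simple pieces.
{\em Math. Proc. Cambridge Philos. Soc.}, 150:97--128, 2011.

\bibitem{CR} P.-E. Caprace and N.~Radu.
Chabauty limits of simple groups acting on trees.
{\em J. Inst. Math. Jussieu}, 19, 2020. arXiv:1608.00461.

\bibitem{Ten} I.~Castellano, J.~Fari\~na-Asategui, M.~E. Garciarena, B.~Marchionna, M.~Quick, C.~D. Reid, S.~M. Smith, S.~Tornier, M.~Vannacci and J.~S. Wilson.
Uncountably many local isomorphism types of compactly generated simple groups.
arXiv:2609.17410.

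\bibitem{DD} W.~Dicks and M.~J. Dunwoody.
{\em Groups acting on graphs}. Cambridge University Press, 1989.

\bibitem{DK} M.~J. Dunwoody and B.~Kr\"on.
Vertex cuts.
{\em J. Graph Theory}, 80:136--171, 2015.

\bibitem{Forester} M.~Forester.
Deformation and rigidity of simplicial group actions on trees.
{\em Geom. Topol.}, 6:219--267, 2002.

\bibitem{Krstic} S.~Krsti\'c.
Actions of finite groups on graphs and related automorphisms of free groups.
{\em J. Algebra}, 124:119--138, 1989.

\bibitem{Radu} N.~Radu.
A classification theorem for boundary 2-transitive automorphism groups of trees.
{\em Invent. Math.}, 209:1--60, 2017.

\bibitem{RS} C.~D. Reid and S.~M. Smith.
Groups acting on trees with Tits' independence property (P).
arXiv:2002.11766.

\bibitem{Smith} S.~M. Smith.
A product for permutation groups and topological groups.
{\em Duke Math. J.}, 166:2965--2999, 2017.

\bibitem{Tits} J.~Tits.
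Sur le groupe des automorphismes d'un arbre.
In {\em Essays on topology and related topics}, pages 188--211. Springer, 1970.

\bibitem{Tornier} S.~Tornier.
Groups acting on trees with prescribed local action.
{\em J. Aust. Math. Soc.}, 115:240--288, 2023.

\bibitem{Whitehead} J.~H.~C. Whitehead.
On equivalent sets of elements in a free group.
{\em Ann. of Math.}, 37:782--800, 1936.

\end{thebibliography}
\end{document}
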